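\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\title{Tight bounds for the directed flat wall theorem excluding a cross-row grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel, Kawarabayashi, Kreutzer and Wiederrecht recently proved a flat wall theorem for digraphs that exclude the cross-row grid of order $t$ as a butterfly minor. Their bounds on the apex set and on the initial wall are exponential in a polynomial in $t$.

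We show that in such a digraph every wall of order $O(t^2(r+t))$ has a subwall of order $r$ that is flat after the deletion of $O(t)$ vertices. The apex bound is optimal up to a constant factor. So is the order of the wall whenever $r\ge t$: we construct digraphs in which order $\Omega(t^2(r+\log t))$ is necessary, however large an apex set is allowed.
\end{abstract}

\section{Introduction}

The flat wall theorem of Robertson and Seymour~\cite{RS} is the step that leads from the grid theorem towards the structure of graphs with an excluded minor. It finds, inside every large wall of a $K_t$-minor-free graph, a subwall of order $r$ that is flat once a bounded apex set is deleted. Its quantitative side is well understood. Kawarabayashi, Thomas and Wollan~\cite{KTW} gave polynomial bounds. Chuzhoy~\cite{Chu} showed that a wall of order $O(t(r+t))$ and $t-5$ apex vertices suffice, and that order $\Omega(tr)$ is necessary.

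For digraphs, the grid theorem is due to Kawarabayashi and Kreutzer~\cite{KK}. Flat wall theorems were obtained by Giannopoulou, Kawarabayashi, Kreutzer and Kwon~\cite{GKKK} and, through matching minors, by Giannopoulou and Wiederrecht~\cite{GW}. Excluding a bidirected clique does not remove all crosses from a wall. Hatzel, Kawarabayashi, Kreutzer and Wiederrecht~\cite{HKKW} therefore exclude the \emph{cross-row grid} $\CR_t$. They find a flat wall of order $r$ in every wall of order $2^{O(t^{30})}r$, with an apex set that is also exponential in a polynomial in $t$. They suggest that an argument tailored to $\CR_t$ could give better functions. We know of no improvement since.

We determine both functions up to constant factors for $r\ge t$. A wall of order $10^5t^2(r+t)$ and $10^3t$ apex vertices suffice (Theorem~\ref{thm:main}). At least $\lfloor t/2\rfloor-1$ apex vertices are needed (Proposition~\ref{prop:apex}), and the wall must have order $\Omega(t^2(r+\log t))$ whatever the size of the apex set (Theorem~\ref{thm:lower}). So for $r\ge t$ the right order is $\Theta(t^2r)$, a factor $t$ above the undirected answer. The formula $\Theta(t^2r)$ fails for bounded $r$, and for $r<t$ we do not determine the exact order.

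The upper bound rests on two observations. First, $3t$ jumps that leave a region of the wall on the same side can realise every permutation, and so force $\CR_t$ without a detour through a clique. Second, a single maximal choice of tiles controls all places where jumps pile up, which replaces the exponentially many marking rounds of~\cite{HKKW}. Tiles and half-integral linkages are used as in~\cite{GKKK,HKKW}. The plan of first finding a large apex set and then shrinking it follows~\cite{KTW,Chu}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use $[a,b]$ for intervals of integers.

\paragraph{Paths and linkages}
Paths, walks and cycles are directed unless we say otherwise. A \emph{linkage} is a family of pairwise vertex-disjoint paths. For a vertex set or subgraph $X$, an \emph{$X$-path} is a path of positive length that meets $X$ exactly in its two ends. We use Menger's theorem together with its standard complement: the end-vertices of any $X$-$Y$-linkage are among the end-vertices of some maximum $X$-$Y$-linkage. We also need the following result; see Kriesell~\cite{Kri} for an exact min-max formula.

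\begin{theorem}[\cite{GKKK}; see {\cite[Section 6.1]{HKKW}}]\label{thm:xpaths}
Let $D$ be a digraph, $X\subseteq V(D)$ and $m\ge1$. Then $D$ contains $m$ disjoint $X$-paths, or a set of at most $2m$ vertices meets every $X$-path.
\end{theorem}

\paragraph{Butterfly minors and models}
A \emph{butterfly minor} of $D$ arises from a subgraph by repeatedly contracting an edge that is the only out-edge of its tail or the only in-edge of its head. Every butterfly minor $H$ of $D$ has a \emph{model} $\mu$~\cite{AKKW}. It assigns disjoint subgraphs $\mu(x)$ to the vertices of $H$, each consisting of an in-branching and an out-branching that share only their root. To each edge $e=(x,y)$ it assigns an edge from the out-branching of $\mu(x)$ to the in-branching of $\mu(y)$.

Let $\hat e$ be the path through this edge from the root of $\mu(x)$ to the root of $\mu(y)$. For $H'\subseteq H$ let $\hat H'$ be the union of the paths $\hat e$ with $e\in E(H')$. This operation sends paths to paths and cycles to cycles. It preserves disjointness, strong connectivity and non-planarity.

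\section{The directed wall}

An \emph{$(n,h)$-wall} $W$ is the union of disjoint cycles $C_1,\dots,C_n$ and disjoint \emph{horizontal paths} $P_j$, $j\in\mathbb Z_{2h}$, as follows. Each intersection $C_i\cap P_j$ is a path of positive length, the \emph{junction} at \emph{position} $(i,j)$, with \emph{column} $i$ and \emph{level} $j$. The cycle $C_i$ visits its junctions in the cyclic order of their levels; we call this direction \emph{down}. The path $P_j$ runs \emph{rightwards} from its junction in column $1$ to its junction in column $n$ if $j$ is odd, and \emph{leftwards} if $j$ is even.

A wall of \emph{order} $n$ is an $(n,n)$-wall. These are the cylindrical walls of~\cite{HKKW}. A \emph{subwall} is formed by some of the cycles and by subpaths of some horizontal paths whose directions alternate. The \emph{bricks} are the faces other than the two bounded by $C_1$ and $C_n$.

The subpaths between consecutive junctions are the \emph{links}. If $v$ lies in a junction, then $v^-$ and $v^+$ both denote its position. If $v$ is an internal vertex of a link, then $v^-$ and $v^+$ are the positions at which that link starts and ends.

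\begin{definition}[Flat wall]\label{def:flat}
Let $W$ be a wall of order $r\ge5$ in $D-A$. A position is \emph{inner} if its column lies in $[3,r-2]$. The wall $W$ is \emph{flat under $A$} if the following hold.
\begin{itemize}
\item[(W1)] Suppose $D-A$ contains a $W$-path from $u$ to $v$, and $u^-$ or $v^+$ is inner. Then the junctions $u^-$ and $v^+$ meet a common brick, that is, their columns and their levels each differ by at most one.
\item[(W2)] Let $3\le i<i'\le r-2$ and $j<j'<j+r$. Let $T$ consist of the junctions with positions in $[i,i']\times[j,j']$ and the links between them. Its top corners are the first vertices of the junctions $(i,j)$ and $(i',j)$, and its bottom corners are the last vertices of $(i,j')$ and $(i',j')$. Then $D-A-(V(W)\setminus V(T))$ has no two disjoint paths joining each top corner to the diagonally opposite bottom corner.
\end{itemize}
\end{definition}

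Condition (W2) is the condition on crosses from~\cite{GKKK}, extended from tiles of width five to rectangles of up to half the height of the wall.

\paragraph{Comparison with the earlier definition}
Condition (W1) already implies flatness in the sense of \cite[Definition 6.2]{HKKW}. The two directed separations required there are obtained from reachability for any wall. The conditions on drawings forbid paths between the vertices drawn in two $2$-connected parts $H_1,H_2$ of the wall that are separated by three disjoint undirected cycles. As in the proofs of~\cite{HKKW}, we read this as a statement about paths internally disjoint from the wall. In the sphere it concerns the bridges with in- and out-attachments at the inner part of the wall. In the torus one of $H_1,H_2$ is enclosed by the three cycles, and so meets only inner junctions.

To obtain the drawing, consider a vertex $z\notin V(W)$ in the strong component of $D-A$ containing $W$. Choose a walk through $z$ that meets $W$ exactly in its start $u$ and its end $v$, with as many of $u^-,v^+$ inner as possible. If one of them is inner, draw $z$ in a brick that meets both junctions. Otherwise draw it outside the wall.

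A forbidden path now yields a $W$-path from some $u$ to some $v$ such that the junctions $u^-$ and $v^+$ meet the two parts, and one of them is inner. By (W1), a curve joins $H_1$ to $H_2$ along these junctions and through one brick. Every $2$-connected subgraph of $W$ that meets a junction contains one of its two ends. So the curve meets at most two of the three cycles, a contradiction.

\section{The cross-row grid}

Let $t\ge2$. The \emph{cross-row grid} $\CR_t$ has vertex set $[t]\times\mathbb Z_{2t}$ and the following edges, whenever both ends exist:
\begin{itemize}
\item from $(i,j)$ to $(i,j+1)$;
\item from $(i,j)$ to $(i+1,j)$ for odd $j$, and to $(i-1,j)$ for even $j$;
\item from $(i,1)$ to $(i-1,2)$ and to $(i+1,2)$.
\end{itemize}
The map $(i,j)\mapsto(i,3-j)$ shows that $\CR_t$ is isomorphic to its reverse.

For $i\le t/2$, take the subgraph induced by the columns $2i-1$ and $2i$, and delete the two edges from level $1$ to level $2$ that stay in their column. We call the result the \emph{ladder} $\Lambda_i$. It consists of a cycle $R_i$ of length $4t$, its \emph{rim}, and $2t$ chords joining opposite vertices. Thus the $\lfloor t/2\rfloor$ ladders are disjoint, strongly connected and non-planar.

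We next give two ways of finding $\CR_t$. Both use an acyclic part of a wall and paths returning from its bottom to its top, as in~\cite{RRST}.

\begin{definition}[Strips, arcs and crosses]
A \emph{strip} $Z$ of a wall consists of some, but not all, consecutive horizontal paths and the links between them. Their number is its \emph{height}. The \emph{top} and the \emph{bottom} of $Z$ in column $i$ are the first and the last vertex of $C_i\cap Z$. An \emph{arc} from $x$ to $y$ is a $Z$-path in the ambient digraph from the bottom in column $x$ to the top in column $y$. The arc contained in $C_x$ is \emph{straight}. A \emph{cross} over $Z$ is a pair of disjoint arcs, from $x$ to $y$ and from $x'$ to $y'$, with $x<x'$ and $y>y'$.
\end{definition}

The first lemma is a version of the lemma on cross slices in \cite[Section 4]{HKKW}.

\begin{lemma}\label{lem:crosses}
Let $Z$ be a strip of height at least $2t+5$ of a wall in $D$, and let $I_1,\dots,I_{2t-1}$ be disjoint intervals of columns, listed from left to right. Suppose some linkage contains an arc with both columns in $I_p$ for every odd $p$, and a cross with all four columns in $I_p$ for every even $p$. Then $\CR_t$ is a butterfly minor of $D$.
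\end{lemma}

\begin{proof}
Choose $2t+4$ consecutive horizontal paths of $Z$, the third of which runs leftwards. For $i\in[t]$ choose a column $c_i\in I_{2i-1}$. The middle $2t$ horizontal paths and the columns $c_1,\dots,c_t$ will form the levels $2,3,\dots,2t,1$ of $\CR_t$.

Assign to $i$ the start and the end of the arc in $I_{2i-1}$, the right start and right end of the cross in $I_{2i-2}$, and the left start and left end of the cross in $I_{2i}$, as far as these exist. Then the arcs lead from $i$ to $i-1$, $i$ and $i+1$.

Join each end assigned to $i$ to column $c_i$, using whichever of the first two horizontal paths has the correct direction, and continue down to the third. This gives disjoint in-branchings, since different $i$ use disjoint intervals of columns. The last two horizontal paths similarly give disjoint out-branchings from the columns $c_i$ to the assigned starts. Contracting the branchings and junctions and suppressing subdivision vertices yields $\CR_t$.
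\end{proof}

\begin{lemma}\label{lem:sort}
Let $k=3t$, and let $Z$ be a strip of height at least $14t+5$ of a wall in $D$. Let $L_1,\dots,L_k$ be disjoint arcs, with $L_p$ from $x_p$ to $y_p$. Suppose that the sets $[x_p-k,x_p+k]$ are disjoint intervals of columns, and that they all lie to the left, or all to the right, of $\{y_1,\dots,y_k\}$. Suppose also that none of the arcs meets a cycle $C_i$ with $0<|i-x_p|\le k$ for some $p$. Then $\CR_t$ is a butterfly minor of $D$.
\end{lemma}

\begin{proof}
By symmetry the intervals lie to the left and $y_1<\dots<y_k$. Let $Z'$ consist of the first $2t+5$ levels of $Z$, restricted to the subwall formed by the columns from $y_1$ onwards. We show that for every permutation $\sigma$ of $[k]$ there are disjoint arcs of $Z'$ from $y_p$ to $y_{\sigma(p)}$, $p\in[k]$. Lemma~\ref{lem:crosses} then applies with $\sigma=(2\;3)(5\;6)\cdots(3t-4\;\;3t-3)$.

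The other levels of $Z$ contain $2k$ leftward paths. We call them \emph{tracks} and number them from top to bottom. Path $p$ starts at the bottom of $Z'$ in column $y_p$, descends to track $k+p$ and turns left. We extend all paths simultaneously from right to left. Between the intervals, the unfinished paths occupy distinct tracks numbered above $k$.

At a cycle $C_i$ with $0<|i-x_q|\le k$, one path may \emph{move}. It follows $C_i$, possibly round the cylinder, and turns left onto another track, without meeting an occupied track on the way.

Consider the interval around $x_q$ and let $p=\sigma^{-1}(q)$. On the $k$ cycles to the right of $x_q$, move the paths below path $p$ round the cylinder to the tracks $k,k-1,\dots$, lowest path first. Now path $p$ is the lowest. It descends $C_{x_q}$ to the bottom of $Z$ and finishes along $L_q$. On the $k$ cycles to the left of $x_q$, move the remaining paths down to the tracks $2k,2k-1,\dots$, again lowest first. All these moves are permitted, and after the last interval we have the required arcs.
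\end{proof}

\section{Flat wall theorem}

\begin{theorem}[Directed flat wall theorem]\label{thm:main}
Let $r\ge5$ and $t\ge2$, and let $D$ be a digraph without $\CR_t$ as a butterfly minor. For every wall $W$ in $D$ of order at least $10^5t^2(r+t)$ there are a set $A\subseteq V(D)$ with $|A|\le10^3t$ and a subwall of $W$ of order $r$ that is flat under $A$.
\end{theorem}

Fix $D$, $r$ and $t$ for the rest of this section, and put
\[
k=3t,\qquad K=48kt=144t^2,\qquad w=r+2k,\qquad \beta=14t+9.
\]
Let $b$ be the least odd integer with $rb\ge39K$, and let $\lambda=b\beta$, which is odd. Both $100Kw$ and $r\lambda\le(39K+2r)\beta$ are at most $10^5t^2(r+t)$. Passing to a subwall, we may assume that $W$ is a $(100Kw,r\lambda)$-wall.

Divide the columns into $100K$ \emph{blocks} of $w$ consecutive columns. Divide the blocks into $40t$ \emph{groups} of $120k$ consecutive blocks. Divide the levels into the $2rb\ge78K$ \emph{bands} $[\beta a,\beta a+\beta-1]$. We identify a block or band with the set of all $v\in V(W)$ for which $v^+$ lies in it. A \emph{tile} is the intersection of a block and a band, so the tiles partition $V(W)$. The \emph{strip of} the band above has the levels $[\beta a+2,\beta a+\beta-2]$, and so has height $14t+6$.

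The \emph{core} of a block $S$ is the vertex set of the subwall formed by its middle $r$ cycles and all horizontal paths. Keeping only the levels divisible by $\lambda$ gives a subwall $W_S$ of order $r$. One of the walls $W_S$ will be flat.

\subsection{Fans}

Given a set $\cM$ of tiles, a block or band is \emph{clean} if it contains no tile of $\cM$. A path is \emph{confined to $\cM$} if all its vertices in $W$, except the first, lie in tiles of $\cM$.

\begin{definition}[Fan]
Let $\cM$ be a set of at most $13K$ tiles. A \emph{fan} for $\cM$ is a family of paths that start in the cores of distinct clean blocks, are confined to $\cM$, and end in tiles of $\cM$. We require that no vertex lies on more than two of the paths, and that no tile contains the ends of more than two.
\end{definition}

\begin{lemma}\label{lem:fan}
\begin{itemize}
\item[(a)] For any boundary between consecutive blocks, fewer than $6k$ paths of a fan start to its left and end to its right. The same holds with left and right exchanged.
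\item[(b)] Every fan has fewer than $K$ paths.
\end{itemize}
\end{lemma}

\begin{proof}
Subfamilies of fans are fans, so we may assume there are at most $K$ paths. Choose a clean band containing none of their starts, and let $Z$ be its strip. If a path starts at $u$ and $u^-$ has column $x$, extend it backwards inside its block, along $C_x$ to the bottom of $Z$.

Let $H$ be the union of the extended paths and the subgraph of $W$ induced by the blocks that are not clean. Delete from $H$ all vertices of $Z$ other than the starts of the extended paths and the tops in those blocks. A \emph{route} is a path in $H$ from such a start to such a top. Routes are arcs. In a clean block, $H$ meets at most the one cycle $C_x$. We observe the following for every vertex set $F$.
\begin{itemize}
\item[$(*)$] For all but at most $6|F|$ of the extended paths $J$, either $F$ meets every cycle of the block in which $J$ ends, or $H-F$ contains a route from the start of $J$ to that block.
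\end{itemize}
Indeed, for all but $6|F|$ paths, $F$ avoids $J$, the tile containing its end $v$, and the tile below that one. Within these two tiles and outside $Z$, we can get from $v$ to any cycle of the block, using the level of $v^+$ or the next one. If that cycle avoids $F$, we follow it to the top of $Z$.

(a) By Lemma~\ref{lem:sort}, there are no $k$ disjoint routes from the left of the boundary to its right. By Menger's theorem, a set $F$ with $|F|<k$ meets all such routes. Every block has more than $k$ cycles, so $(*)$ gives the bound. The other direction is symmetric.

(b) Consider a linkage of routes. Associate with each route the interval of blocks between its start and its end, inclusive. By Lemma~\ref{lem:sort}, each block lies in at most $2(k-1)+1$ of these intervals. A route starting in column $x$ forms a cross with the straight arc in column $x-1$ or $x+1$, and all columns of this cross lie in its interval. By Lemma~\ref{lem:crosses} there are no $2t-1$ disjoint intervals, so some $2t-2$ blocks meet all intervals. Hence the linkage has fewer than $4kt$ routes.

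By Menger's theorem, a set $F$ with $|F|<4kt$ meets all routes. As $w>2k$, it meets every cycle of fewer than $2t$ blocks. By (a), fewer than $12k$ paths end in any one block. So by $(*)$ the fan has fewer than $24kt+24kt=K$ paths.
\end{proof}

\subsection{Removing long jumps}

An \emph{excursion} of a block $S$ is a path that starts in the core of $S$ and has no other vertex in $S$. We first confine the excursions with $O(t^2)$ vertices. Then we show that each block needs only $O(t)$ vertices.

For a set $\cT$ of tiles, the auxiliary digraph $D_\cT$ arises from $D$ in two steps. Delete all edges whose tail lies in a tile outside $\cT$. Then add, for each block $S$, a \emph{source} $s_S$ with an edge to every vertex that is an out-neighbour in $D$ of a vertex in the core of $S$.

Consider a linkage in $D_\cT$ from the sources to $W$ with at most two ends in each tile. Let $\cM$ consist of $\cT$ and the tiles containing an end. If $|\cM|\le13K$, then the paths starting at the sources of clean blocks become a fan for $\cM$ when each source is replaced by a suitable vertex of the core.

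\begin{lemma}\label{lem:global}
There are a set $\cT$ of fewer than $K$ tiles, a set $A_0$ of at most $12K$ vertices and a set $\cE$ of at most $13K$ blocks with the following property. The set $\cE$ includes every block containing a tile of $\cT$, and every excursion in $D-A_0$ of a block outside $\cE$ is confined to $\cT$.
\end{lemma}

\begin{proof}
Call $\cT$ \emph{saturated} if $D_\cT$ has a linkage of $2|\cT|$ paths from the sources with exactly two ends in each tile of $\cT$. The empty set is saturated. No set of size $K$ is saturated, because at least $K$ of the $2K$ paths would form a fan, contrary to Lemma~\ref{lem:fan}(b). Adding tiles one at a time, we therefore find a saturated set $\cT$ with $|\cT|<K$ such that adding any one tile destroys saturation. Call the tiles outside $\cT$ \emph{live}.

For each block $S$, identify $s_S$ with all vertices in the live tiles of $S$. Let $X$ be the set of resulting vertices. The $X$-paths correspond to the paths of $D_\cT$ from a source $s_S$ to a live tile of a block $S'\ne S$. Among $2K$ disjoint $X$-paths, at least $K$ would start at blocks without a tile of $\cT$, and these would form a fan. So Theorem~\ref{thm:xpaths} gives a set $F_1\subseteq V(D)$ and a set $\cJ$ of blocks with $|F_1|+|\cJ|\le4K$ such that every such path avoiding $F_1$ has $S\in\cJ$ or $S'\in\cJ$.

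Let $Y_0$ be the set of ends of a linkage witnessing that $\cT$ is saturated. Let $Y$ be the union of $Y_0$ and the live tiles in the blocks of $\cJ$. Take a maximum linkage in $D_\cT$ from the sources to $Y$ whose ends include $Y_0$. No live tile contains two of its ends, since otherwise that tile could be added to $\cT$.

If $6K$ of its paths ended in live tiles, then $K$ of these would start at blocks that are outside $\cJ$ and contain no tile of $\cT$. They would form a fan. Hence the linkage has fewer than $8K$ paths, and a set $F_2$ with $|F_2|<8K$ separates the sources from $Y$ in $D_\cT$.

Put $A_0=F_1\cup(F_2\cap V(D))$. Let $\cE$ consist of $\cJ$, the blocks whose source lies in $F_2$, and the blocks containing a tile of $\cT$. Suppose an excursion in $D-A_0$ of a block $S\notin\cE$ is not confined to $\cT$. Its part up to the first live tile it enters gives a path in $D_\cT-F_1-F_2$ from $s_S$ to a live tile of another block. That block lies in $\cJ$ by the choice of $F_1$. So the path ends in $Y$, contrary to the choice of $F_2$.
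\end{proof}

\begin{lemma}\label{lem:local}
There are a set $\cM$ of at most $13K$ tiles, a set $\cG$ of at least $55K$ clean blocks, and sets $A_S\subseteq V(D)\setminus S$ with $|A_S|\le156k$, for $S\in\cG$, such that the following holds. Let $D(S)$ be the union of $W[S]$ and all $S$-paths in $D-A_S$ that start in the core of $S$. Then the digraphs $D(S)$ are pairwise disjoint, and $D(S)$ meets $W$ only in $S$ and in tiles of $\cM$.
\end{lemma}

\begin{proof}
Take $\cT$, $A_0$ and $\cE$ from Lemma~\ref{lem:global}. Add to $D$ one new vertex for each tile, with an edge from every vertex of that tile. Choose a maximum linkage from $A_0$ to the new vertices, with as few vertices as possible. Let $\cT_1$ be the set of tiles whose new vertex it uses, so $|\cT_1|\le12K$. By minimality, the linkage meets $W$ only in tiles of $\cT_1$.

By Menger's theorem, one vertex from each of its paths can be chosen so as to separate $A_0$ from the new vertices. Let $A_1$ be the set of chosen vertices that belong to $D$. Then every path in $D-A_1$ starting in $A_0$ meets $W$ only in tiles of $\cT_1$. For $a\in A_1$, let $Q_a$ be the part of its path from $a$ to the last vertex in $D$. The paths $Q_a$ are disjoint and end in distinct tiles.

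Put $\cM=\cT\cup\cT_1$. Splitting an excursion at its first vertex in $A_0$ shows the following.
\begin{itemize}
\item[$(\dagger)$] If $S\notin\cE$, then every excursion of $S$ that avoids $A_1$, except possibly in its last vertex, is confined to $\cM$.
\end{itemize}

For a group $G$, let $B_G$ be the set of $a\in A_1$ for which $Q_a$ ends in $G$. Consider the paths in $D_\cM-B_G$ from the sources of the clean blocks of $G$ to $A_1\setminus B_G$. Suppose $12k$ of them are disjoint. Append the paths $Q_a$ and shorten the resulting walks to paths. This gives a fan of $12k$ paths that start in $G$ and end outside $G$, contrary to Lemma~\ref{lem:fan}(a).

So a minimum set $F_G$ meeting all these paths has fewer than $12k$ vertices. Each vertex of $F_G$ lies on one of the paths, and hence in no clean block. For a clean block $S$ of $G$ put $A_S=B_G\cup(F_G\cap V(D))$.

We obtain $\cG$ by discarding the following blocks:
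\begin{itemize}
\item those in $\cE$ or containing a tile of $\cT_1$, at most $25K$ in all;
\item those whose source lies in the set $F_G$ of their group, at most $40t\cdot12k=10K$;
\item those in groups with $|B_G|>144k$. The sets $B_G$ partition $A_1$, so there are at most $4t$ such groups, with at most $10K$ blocks.
\end{itemize}
Thus $|\cG|\ge55K$, and $|A_S|\le156k$ for $S\in\cG$.

Let $S\in\cG$. An excursion of $S$ in $D-A_S$ avoids $A_1$. Otherwise, by $(\dagger)$, its part up to the first vertex in $A_1$ would give a path that $F_G$ fails to meet. So $D(S)$ avoids $A_1$, and by $(\dagger)$ it meets $W$ only in $S$ and in tiles of $\cM$.

Finally, suppose $D(S)$ and $D(S')$ share a vertex $z$, where $S\neq S'$. Then $z\notin S\cup S'$. Follow an excursion of $S$ to $z$ and continue in $D(S')$ to $S'$. This walk contains an excursion of $S$ that avoids $A_1$ and ends in the clean block $S'$, contradicting $(\dagger)$.
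\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix the objects provided by Lemma~\ref{lem:local}. Say that a band \emph{carries a cross} for $S\in\cG$ if it is clean and $D(S)$ contains a cross over its strip with all four columns in $S$. Call $S$ \emph{crossed} if at least one sixth of all bands carry a cross for $S$.

\begin{lemma}\label{lem:flat}
If $S\in\cG$ is not crossed, then under $A_S$ the wall $W_S$ satisfies \textup{(W2)}, and it satisfies \textup{(W1)} for all paths with $u^-$ inner.
\end{lemma}

\begin{proof}
At most one sixth of the bands are not clean. So we reach a contradiction whenever we find a set of at least one third of all bands in which every clean band carries a cross. Note that $D(S)$ meets clean bands only inside $S$.

A level is \emph{main} if it is divisible by $\lambda$, and \emph{shallow} if it is adjacent to a main level. The strips of the bands contain no such levels. For $j\in\mathbb Z_{2r}$, \emph{zone} $j$ consists of the $b$ bands covering $[\lambda j,\lambda(j+1)-1]$.

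From now on, positions refer to $W$. For $z\in V(W)$, let $\lfloor z\rfloor$ be the level of $z^-$ divided by $\lambda$ and rounded down. Let $\lceil z\rceil$ be the level of $z^+$ divided by $\lambda$ and rounded up. Both are taken modulo $2r$. For $z\in V(W_S)$, these are the levels of $z^-$ and $z^+$ with respect to $W_S$.

Let $J$ be a $W_S$-path in $D-A_S$ from $u$ to $v$, where the column $i$ of $u^-$ is inner in $W_S$. An internal vertex of $J$ is \emph{deep} if it lies in $S$ but on no shallow horizontal path. The \emph{key} vertices are $u$, $v$ and the deep vertices. We prove two statements.
\begin{itemize}
\item[(1)] For each vertex $z\ne u$ of $J$ in $S$, the column of $z^+$ lies in $[i-1,i+1]$.
\item[(2)] If $y,z$ are consecutive key vertices and $d$ of these two are deep, then $\lceil z\rceil-\lfloor y\rfloor\in[d-1,1]$ modulo $2r$.
\end{itemize}
An internal vertex $z$ satisfying (1) lies in the core but not in $W_S$. Hence it is an internal vertex of a horizontal link whose level is not main. If it is deep and lies in zone $j$, then $\lfloor z\rfloor=j$ and $\lceil z\rceil=j+1$. So, as far along $J$ as (1) and (2) hold, all deep vertices lie in a single zone, which is $\lfloor u\rfloor-1$ or $\lfloor u\rfloor$.

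Suppose $z$ is the first vertex at which (1) or (2) fails. All earlier vertices of $J$ in $S$ lie in the core, so the subpath $uJz$ lies in $D(S)$.

\emph{Case 1: (1) fails at $z$.} Take a clean band that is outside the zone of the earlier deep vertices and contains neither $u^-$ nor $z^+$. This excludes at most $b+2$ of the $2rb$ bands. Walk from the bottom of its strip down $C_i$ to $u^-$, then to $u$, along $J$ to $z$, on to $z^+$, and down to the top. This walk meets only the cycles of $u^-$ and $z^+$. An arc contained in it forms a cross with the straight arc of a column between them, a contradiction.

\emph{Case 2: (1) holds and (2) fails for $y,z$.} Take any clean band containing neither $y^-$ nor $z^+$, and let $Z$ be its strip. The internal vertices of $yJz$ in $S$ are internal vertices of shallow horizontal links, so $yJz$ avoids $Z$. Number the levels outside $Z$ by consecutive integers in the correct residue classes. Let $p$ and $q$ be the levels of $y^-$ and $z^+$. Their columns lie in $[i-2,i+2]$.

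If $\lceil q/\lambda\rceil-\lfloor p/\lambda\rfloor\ge2$, there is a main level $m$ with $p<m<q$. Otherwise this difference is at most $d-2$. Deep vertices are at least two levels away from every main level, so then there is a main level $m$ with $q+2\le m\le p-2$.

By symmetry, let $P_m$ run rightwards. Let $L$ be the arc that descends $C_{i-3}$ to level $m$, follows $P_m$ to column $i+3$, and descends to the top of $Z$. We construct a second walk from the bottom to the top of $Z$.
\begin{itemize}
\item If $p<m<q$, descend in the column of $y^-$, go to $y$, follow $yJz$, go to $z^+$, and descend.
\item If $q+2\le m\le p-2$, descend $C_{i-4}$ to level $m+2$, follow $P_{m+2}$ to the column of $y^-$, and descend to $y^-$. Go to $y$, follow $yJz$ and go to $z^+$. Then descend to level $m-2$, follow $P_{m-2}$ to column $i+4$, and descend.
\end{itemize}
In both cases the walk is disjoint from $L$, and an arc contained in it forms a cross with $L$. This is again a contradiction.

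So (1) and (2) hold. They give $\lceil v\rceil-\lfloor u\rfloor\in[-1,1]$, and (W1) follows for $J$.

Now suppose two paths violate (W2) for a rectangle $T$ with levels $[j,j']$ in $W_S$. They are concatenations of $W_S$-paths starting in $T$. By the above, they lie in $D(S)$ and meet strips of clean bands only in the zones $j-1,\dots,j'$. At least $r-1$ of the $2r$ zones remain. For each clean band in these zones, extending the two paths along the two boundary cycles of $T$ gives a cross over its strip. This contradiction proves (W2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $12t$ blocks of $\cG$ were crossed, then by averaging one band would carry a cross for $2t$ of them. The digraphs $D(S)$ are disjoint, so Lemma~\ref{lem:crosses} would give $\CR_t$. Hence more than $50K$ blocks, that is, more than half of all blocks, satisfy the conclusion of Lemma~\ref{lem:flat} with a set of at most $156k$ vertices.

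Now reverse all edges of $D$, and rename each position $(i,j)$ as $(100Kw+1-i,-j)$. This gives a wall in a digraph without a $\CR_t$ butterfly minor. The family of subwalls $W_S$ is unchanged, and the roles of $v^-$ and $v^+$ are exchanged. Applying the above again, more than half of the walls $W_S$ satisfy (W1) for all paths with $v^+$ inner, each under a set of at most $156k$ vertices.

Some $W_S$ has both properties. It is flat under the union of its two sets, which has at most $312k=936t$ vertices.
\end{proof}

\section{Lower bounds}

\begin{proposition}\label{prop:apex}
For every $t\ge2$ there are digraphs without a $\CR_t$ butterfly minor that contain arbitrarily large walls $W$ in which every flat wall needs at least $\lfloor t/2\rfloor-1$ apex vertices.
\end{proposition}

\begin{proof}
Add $\lfloor t/2\rfloor-1$ vertices to a wall $W$, each joined to all of $W$ in both directions. In a model of $\CR_t$, the image of some ladder would avoid the new vertices. This is impossible because $W$ is planar. Each new vertex yields a path between any two vertices of $W$, so it belongs to every apex set.
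\end{proof}

\begin{theorem}\label{thm:lower}
There are constants $c>0$ and $t_0$ such that the following holds for all $t\ge t_0$, $r\ge7$ and $a\ge0$. Some digraph without a $\CR_t$ butterfly minor contains a wall $W$ of order at least $ct^2(r+\log t)$ in which no subwall of order $r$ is flat under a set of at most $a$ vertices.

If $r\ge t$, the conclusion holds for all walls of order $r$ that are subgraphs of $W$, and also for flatness in the sense of~\cite{HKKW}.
\end{theorem}

\subsection{The construction}

A \emph{fence} is built like a wall, but with vertical paths in place of the cycles. It is acyclic. We draw it in a rectangle, with every column starting on the top side and ending on the bottom side in a vertex of degree one.

Take a fence whose columns are divided into $g=\lfloor t/60\rfloor$ consecutive \emph{sectors}. Each sector has $q$ \emph{wall columns}, some \emph{bundles} of $a+1$ further consecutive columns, and \emph{landing columns} at its right end. It begins with a bundle.

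We add \emph{seam edges} from bottoms to tops. Each wall column gets a \emph{straight} edge from its bottom to its own top. The other seam edges are \emph{jumps}, which end in the landing columns of the sector in which they start. Every landing column receives one jump. Jumps do not cross: if one starts strictly to the left of another, it also ends to the left. There are two variants.
\begin{itemize}
\item[I.] Let $\rho=\lceil r/7\rceil$ and $q=g\rho$. Each sector has $g$ bundles, each followed by $\rho$ wall columns. One jump leaves every bundle column.
\item[II.] Let $\ell_0=\lfloor\frac12\log_6t\rfloor$ and $q=\lfloor t\ell_0/10\rfloor$. Each sector has one bundle. One jump leaves every bundle column, and $a+1$ jumps leave every wall column.
\end{itemize}
The fence has $2gq+4(a+1)$ horizontal paths, of which the first and last $2(a+1)$ are \emph{spare}. Let $D$ be the resulting digraph. The wall columns, straight edges and non-spare horizontal paths contain a wall $W$ of order $gq$. This order is $\Omega(t^2r)$ in Variant~I and $\Omega(t^2\log t)$ in Variant~II. For $r\ge t$ we use Variant~I, and otherwise whichever gives the larger order. The next two lemmas therefore prove Theorem~\ref{thm:lower}.

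Deleting the seam edges from a family of disjoint cycles leaves disjoint top-to-bottom paths in the fence, its \emph{strands}. By planarity they are ordered from left to right, consistently at the top and the bottom. Seam edges stay within sectors, so equally many strands start and end in each sector. It follows that every strand starts and ends in the same sector. Thus \emph{all seam edges of a cycle belong to one sector}, which we call its \emph{colour}. In the same way, a cycle of $W$ uses exactly one seam edge.

\begin{lemma}
Let $W'$ be a subwall of $W$ of order $r$, and let $A$ be a set of at most $a$ vertices outside $W'$. Then $W'$ is not flat under $A$. In Variant~I with $r\ge t\ge t_0$, this holds for every wall $W'\subseteq W$ of order $r$ and both notions of flatness.
\end{lemma}

\begin{proof}
Call a column \emph{used} if its straight edge lies in $W'$. Let the cycles $C'_1,\dots,C'_r$ of $W'$ use the columns $c_1<\dots<c_r$.

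The spare horizontal paths extend the jumps of any bundle to $a+1$ disjoint $W'$-paths. These start in the nearest used column to the left of the bundle, or to its right if there is none. They end in the nearest used column to the right of the landing columns, or to their left if there is none. One of these paths avoids $A$. In Variant~II, the jumps leaving a used column likewise give a $W'$-path in $D-A$ starting in that column.

If $W'$ is a subwall, then only $c_1,\dots,c_r$ are used. Let $c_j$ be the last of them in the sector of $c_3$. If $j\le r-3$, the first bundle of this sector gives a path from $C'_1$ or $C'_2$ to $C'_{j+1}$, where $4\le j+1\le r-2$.

Suppose $j\ge r-2$. In Variant~I there is a bundle between $c_3$ and $c_{r-3}$, because $\rho\le r-6$. In Variant~II we use the jumps leaving $c_3$. Either way we get a path from some $C'_i$ with $3\le i\le r-4$ to $C'_{r-1}$ or $C'_r$. In every case (W1) fails.

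Now let $r\ge t\ge60g$ in Variant~I, and let $W'$ be arbitrary. Some sector contains twenty columns $c_i,\dots,c_{i+19}$ from the middle third of the list. Use the last bundle before $c_i$. The resulting path starts in $W'$ on or between $C'_{i-\rho}$ and $C'_i$, so its start is separated from both $C'_1$ and $C'_r$ by $\Omega(r)$ cycles. Its ends are separated by the nineteen cycles $C'_i,\dots,C'_{i+18}$. Both notions of flatness forbid such a path.
\end{proof}

\subsection{Excluding the cross-row grid}

\begin{lemma}
If $t$ is large enough, then in both variants $\CR_t$ is not a butterfly minor of $D$.
\end{lemma}

\begin{proof}
Suppose there is a model. We call the disjoint cycles $\hat R_1,\dots,\hat R_{\lfloor t/2\rfloor}$ rims as well, and consider their strands.

Two seam edges have the same \emph{type} if they lie in the same sector and are both straight or both jumps. Edges of the same type do not cross. The heads of different types occupy disjoint intervals of columns, which orders the types from left to right.

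The \emph{itinerary} of a strand is the periodic sequence of types met when its rim is traced backwards from it. The \emph{word} of a rim is this sequence up to shifts. Strands entered by edges of the same type are in the same order as their predecessors. So the itineraries are in weakly increasing lexicographic order from left to right. This is the mechanism behind the Gessel--Reutenauer bijection~\cite{GR}.

\begin{claim}\label{cl:words}
At most two rims have the same word.
\end{claim}

Otherwise there are three strands $U',U,U''$, from left to right, with the same itinerary. Let $\ell$ be its least period. Taking the $\ell$-th predecessor maps the strands with this itinerary to themselves and preserves their order, so it fixes each of them. Hence $U',U,U''$ lie on three different rims, each with $\ell$ strands.

For $j\in\mathbb Z_\ell$, let $\Delta_j$ be the open region between the $j$-th predecessors of $U'$ and $U''$. These regions are disjoint, because strands with equal itineraries are consecutive. A seam edge with its head in $\Delta_j$ has the same type as the edges entering the two bounding strands. So its tail lies in $\Delta_{j+1}$ or on one of the two bounding rims.

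The image $\hat\Lambda_i$ of the ladder containing $U$ is strongly connected and avoids these two rims. It therefore lies in the regions $\Delta_j$ and the non-crossing seam edges that join them cyclically. This is a drawing in an annulus, whereas $\hat\Lambda_i$ is not planar. The claim follows.

\begin{claim}\label{cl:colour}
At most $t/8$ rims have the same colour.
\end{claim}

In Variant~I, the strands of a sector form at most $2g$ maximal runs of neighbouring strands that leave by edges of the same type. Neighbouring strands in the same run have neighbouring successors. Take the rightmost strand with a given itinerary. Some strand of its rim is last in its run. Otherwise its right neighbour would follow it forever and have the same itinerary. So there are at most $2g$ words, and at most $4g\le t/8$ rims by Claim~\ref{cl:words}.

In Variant~II, call a strand \emph{thick} if it ends in the bundle, and \emph{thin} otherwise. The sector has at most $q$ thin strands. Number its strands from the left, so that the thick ones are $1,\dots,\theta$. Let $\sigma$ be the number of straight edges of the sector that lie on rims. If $\sigma=0$, there is only one word, so assume $\sigma>0$.

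The successor of a thick strand $p$ is $p+\sigma$. Hence every rim has a thin strand. A maximal sequence of thick strands along a rim starts at some $p\le\sigma$ and has length $\lfloor(\theta-p)/\sigma\rfloor+1$, which takes at most two values.

The word of a rim is determined by recording, for each thin strand, the type by which it leaves and the number of thick strands that follow it. So rims with $\ell$ thin strands have at most $6^\ell$ words. By Claim~\ref{cl:words}, the number of rims is at most
\[
2\sum_{\ell\le\ell_0}6^\ell+\frac q{\ell_0}\le3\sqrt t+\frac t{10}\le\frac t8 .
\]
This proves the claim.

\begin{claim}\label{cl:middle}
Apart from the leftmost and the rightmost colour occurring among the rims, no colour occurs twice.
\end{claim}

We may assume that at least three colours occur. Mark an edge $e$ of $\CR_t$ with a colour if $\hat e$ contains a seam edge of that sector. Every cycle of $\CR_t$ has a mark, and all its marks have the same colour.

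If the levels of the tails of two edges have cyclic distance at least four, the edges lie on a common cycle. Indeed, in each direction there are two free levels on which to change column. Fix two marks of different colours. Every mark differs in colour from one of them, so the tails of all marked edges lie in ten consecutive levels. Choose an odd $j\ne1$ such that no edge with its tail on level $j$ or $j+1$ is marked. Let $P$ be the horizontal path of $\CR_t$ on level $j$. Then $\hat P$ lies in the fence and meets every rim.

Let $\hat R_i$ have a colour that is not extreme. Each of its strands separates the strands of the two extreme colours, and so meets $\hat P$. Put $x=(2i-1,j)$ and $x'=(2i,j)$. The intersection $\hat P\cap\hat R_i$ consists of one path in $\mu(x)$ and one in $\mu(x')$. So $\hat R_i$ has at most two strands.

The part of $R_i$ from $x'$ to $x$ is closed to a cycle by the unmarked edge $(x,x')$. The part from $(2i-1,j+1)$ to $x'$ is closed to a cycle by two unmarked edges through $(2i,j+1)$. Both parts therefore contain a mark. Thus $\hat R_i$ has exactly two strands, one through the root of $\mu(x)$ and one through the root of $\mu(x')$.

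The two seam edges of $\hat R_i$ cross, so one is straight and the other is a jump. Moreover, its two strands are joined by the image of $(x,x')$, which lies in the fence and avoids all other rims. Hence no other strand lies between them.

Suppose two rims share this colour. The two strands entered by straight edges lie to the left of the two entered by jumps. Then the leftmost of the four is separated from its partner by another strand, a contradiction. This proves the claim.

\medskip
Claims~\ref{cl:colour} and~\ref{cl:middle} give $\lfloor t/2\rfloor\le t/4+g$. This is false for large $t$.
\end{proof}

\section{Conclusion}

For $r\ge t$, the flat wall theorem excluding $\CR_t$ holds with a wall of order $\Theta(t^2r)$ and $\Theta(t)$ apex vertices, and neither bound can be improved at the expense of the other. Campos, Ibiapina, Lopes, Nogueira and Sau~\cite{CILNS} have announced a polynomial directed grid theorem. If it is confirmed, then by Theorem~\ref{thm:main} directed treewidth polynomial in $r+t$ forces $\CR_t$ or a flat wall of order $r$ under $O(t)$ vertices.

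For $r<t$, the optimal order lies between $\Omega(t^2(r+\log t))$ and $O(t^3)$. The margins of $3t$ cycles in Lemma~\ref{lem:sort} are one obstacle to closing this gap. It would be interesting to know whether the lower bound is the truth.

\end{document}
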